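\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\numberwithin{equation}{section}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Cinf{\mathbb{C}_{\infty}}
\newcommand\per{\tilde\pi}
\newcommand\XX{\mathbf{X}}
\newcommand\ttt{\mathbf{t}}
\newcommand\mm{\mathbf{m}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\pr{\operatorname{pr}}
\newcommand\Res{\operatorname{Res}}

\begin{document}

\title[Optimal denominators in polylogarithmic formulas]{Optimal denominators in polylogarithmic formulas for $\F_q[\theta]$}
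\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M38, 11R58; Secondary 11G09}

\begin{abstract}
Angl\`es, Pellarin and Tavares Ribeiro have shown that Pellarin's $L$-series become sums of Carlitz polylogarithms after multiplication by a suitable polynomial. We find all the polynomials with this property, for every $q$, every weight and any number of variables. They form a principal ideal, whose generator is given by a greedy algorithm on digits. This follows from a log-algebraicity theorem in arbitrary weight and its converse. We also obtain the content of the Anderson-Thakur polynomials and congruences of Kummer type for the Bernoulli-Carlitz numbers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$, let $A=\F_q[\theta]$, and let $A_+$ be the set of monic elements of $A$. Much of what is known about the Carlitz zeta values
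\[\zeta_A(N)=\sum_{a\in A_+}\frac1{a^N},\qquad N\ge1,\]
rests on their relation with the polylogarithm $\log_N(x)=\sum_{k\ge0}x^{q^k}/l_k^N$, where $l_k=\prod_{i=1}^k(\theta-\theta^{q^i})$. G.~Anderson and D.~Thakur \cite{AT} proved that $\Gamma_N\zeta_A(N)$ is an $A$-linear combination of values $\log_N(\theta^i)$, where $\Gamma_N\in A$ is the Carlitz factorial of $N-1$.

F.~Pellarin \cite{Pel} introduced deformations of these values. With indeterminates $\ttt=(t_1,\dots,t_n)$ and $z$, they are the values at $z=1$ of the series
\[L(N,n,z)=\sum_{a\in A_+}\frac{a(t_1)\cdots a(t_n)}{a^N}\,z^{\deg a},\qquad N\in\Z,\ n\ge0.\]
Let $\varphi$ raise the coefficients of a series in $\ttt,z$ to the $q$th power, and put
\[\tau_z=z(t_1-\theta)\cdots(t_n-\theta)\varphi,\qquad
\log_{N,z}=\sum_{k\ge0}\frac{1}{l_k^N}\tau_z^k,\qquad
b_k(t)=\prod_{i=0}^{k-1}(t-\theta^{q^i}).\]
We call $c\in A[\ttt,z]$ a \emph{denominator} of $L(N,n,z)$ if there are finitely many $h_j\in A[\ttt,z]$ such that
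\begin{equation}\label{eqden}
c\,L(N,n,z)=\sum_{j\ge0}\theta^j\log_{N,z}(h_j).
\end{equation}
The computation of Anderson and Thakur shows that $\Gamma_N$ is a denominator when $n=0$. For $n\ge1$, B.~Angl\`es, F.~Pellarin and F.~Tavares Ribeiro proved \cite[Theorem 6.2]{APT} that
\[l_{r-1}^{\,q^r-N}\,b_r(t_1)\cdots b_r(t_n)\]
is a denominator whenever $r\ge1$ and $q^r\ge N$. This factor reappears in the work of Demeslay \cite{Dem} and Gezmi\c s \cite{Gez} on twisted power sums. Log-algebraic identities have since been developed for tensor powers of the Carlitz module, by Papanikolas and by Angl\`es, Ngo Dac and Tavares Ribeiro (see \cite{ANT}), and for more general $t$-modules \cite{GN}. To our knowledge the least denominator has not been determined, even for $n=0$. We determine it here in all cases.

\medskip

Let $Q$ be a power of $p$. We say that an integer $m\ge0$ is \emph{thin} if its base-$Q$ digits can be added in base $p$ without carrying. Given $N\ge1$, write $N-1=M_0+M_1+\cdots$, where $M_k$ is the largest thin integer not exceeding $N-1-M_0-\dots-M_{k-1}$. Set
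\begin{equation}\label{eqDelta}
\nu_Q(N)=\sum_{k\ge0}\Big(\sum_{i\ge1}\Big\lfloor\frac{M_k}{Q^i}\Big\rfloor-kM_k\Big),
\qquad
\Delta_N=\prod_PP^{\nu_{|P|}(N)},
\end{equation}
where $P$ runs through the primes of $A$ and $|P|=q^{\deg P}$. For $N\le0$ set $\Delta_N=1$. Our main result (Theorem \ref{thmmain}) is that, for all $N\in\Z$ and $n\ge0$, \emph{the denominators of $L(N,n,z)$ are exactly the multiples of}
\[\Delta_N\,b_r(t_1)\cdots b_r(t_n),\]
\emph{where $r\ge0$ is the least integer such that $q^r\ge N$.}

For $N\ge1$ the polynomial $\Delta_N$ divides $\Gamma_N$, and the two are equal if and only if $N-1$ is thin for $Q=q$. Here are some degrees for $q=2$:
\[\begin{array}{c|cccc}
N&11&13&23&29\\ \hline
\deg l_{r-1}^{\,q^r-N}&70&42&270&90\\
\deg\Gamma_N&26&32&74&96\\
\deg\Delta_N&20&24&44&56
\end{array}\]

We deduce the main result from a log-algebraicity theorem in weight $N\ge1$. Let $C$ be the Carlitz module, let $\kappa$ be the least power of $p$ such that $\kappa\ge N$, and let $F\in Z\Cinf[X_1,\dots,X_n,Z]$. We prove (Theorems \ref{thmlogalg} and \ref{thmconverse}) that \emph{there is an identity
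\[\sum_{a\in A_+}\frac{F\big(C_a(X_1),\dots,C_a(X_n),Z^{q^{\deg a}}\big)}{a^N}=\sum_{j\ge0}\theta^j\log_N(S_j)\]
with finitely many $S_j\in Z\Cinf[X_1,\dots,X_n,Z]$ if and only if
\[F\in\Delta_N\,A[X_1^\kappa,\dots,X_n^\kappa,Z],\]
and the $S_j$ can then be taken with coefficients in $A$.} The $S_j$ are explicit. For $N=1$ one recovers Anderson's theorem \cite{And} for the Carlitz module, together with the several variable version and a converse proved in \cite[\S4]{APT}.

The exponents $\nu_Q(N)$ come from a local result on formal $A$-modules (Theorem \ref{thmlocal}). It shows that the content of the Anderson-Thakur polynomial attached to $\zeta_A(N)$ is $\Gamma_N/\Delta_N$, and that $\Delta_N$ is the exact denominator of the $N$th Goss polynomial of the Carlitz lattice. It also gives congruences for the Bernoulli-Carlitz numbers (Theorem \ref{thmBC}). Like the theorem of \cite{APT}, our main result concerns series in $z$. It implies that $\Delta_N$ can replace $\Gamma_N$ in the formula for the number $\zeta_A(N)$, but for this number an irregular prime can allow a further division (Remark \ref{rmqirregular}).

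\medskip

Several of our tools are borrowed. The generating series of \S\ref{ssAT} is that of \cite[\S3.7]{AT}. The approach to log-algebraicity through the coefficients of $C_a$ and power sums is due, in weight one, to Thakur \cite[\S8.10]{Tha} and Papanikolas \cite{Pap}. Traces similar to those of \S\ref{ssdirect} are used for lattice sums in \cite{HYY}. The passage between the variables $X_i$ and $t_i$, and the use of leading monomials in the converse, come from \cite{APT}. Our extremal problem on digits is of the same kind as the one solved by Sheats \cite{She}, but here carrying between the parts is allowed.

After fixing notation (\S2), we solve this extremal problem (\S3) and apply it to formal modules and to the Anderson-Thakur polynomials (\S4). The log-algebraicity theorem and its converse occupy \S5. In \S6 we return to the series $L(N,n,z)$ and to zeta values.

\section{Notation}

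Put $\N=\{0,1,\dots\}$ and $K=\F_q(\theta)$, and let $\Cinf$ be the completion of an algebraic closure of $\F_q((1/\theta))$. We write $A_{+,d}$ for the set of monic polynomials of degree $d$, and $A_{<d}$ for the space of polynomials of degree less than $d$. A prime $P$ is a monic irreducible polynomial. We denote by $v_P$ its normalized valuation and by $A_P$ the completion of $A$ at $P$. The sum of the base-$Q$ digits of $m\in\N$ is $s_Q(m)$.

Let $D_0=1$ and $D_i=(\theta^{q^i}-\theta)D_{i-1}^q$. If $M=\sum m_iq^i$ in base $q$, then $\Gamma_{M+1}=\prod D_i^{m_i}$. For a prime $P$ and $Q=|P|$, one has \cite[\S9.1]{Gos}
\begin{equation}\label{eqfactorial}
v_P(\Gamma_{M+1})=\sum_{i\ge1}\Big\lfloor\frac M{Q^i}\Big\rfloor=\frac{M-s_Q(M)}{Q-1}.
\end{equation}

The Carlitz module is given by $C_\theta(X)=\theta X+X^q$. Its exponential $\exp_C(x)=\sum x^{q^i}/D_i$ satisfies $\exp_C(ax)=C_a(\exp_C(x))$ and has kernel $\per A$. We use the following formulas of Carlitz \cite[Chapter 3]{Gos}:
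\begin{gather}
E_k(x):=\frac1{D_k}\prod_{a\in A_{<k}}(x-a)=\sum_{i=0}^k\frac{x^{q^i}}{D_i\,l_{k-i}^{q^i}},\label{eqE1}\\
E_k^q-E_k=(\theta^{q^{k+1}}-\theta)E_{k+1},\qquad C_a(X)=\sum_{k\ge0}E_k(a)X^{q^k}.\label{eqE2}
\end{gather}
In particular $E_k(a)=1$ for $a\in A_{+,k}$.

For a power series $G$ in $x$ and $N\ge1$, we denote by $\mu_N(G)$ the coefficient of $x^{N-1}$ in $G$. Finally, recall that the sum over $\F_q^m$ of the values of a polynomial of total degree less than $m(q-1)$ is zero.

\section{Some combinatorics of digits}

\subsection{Thin integers}

In this section $Q=p^f$ is fixed, with $f\ge1$. We write
\[s(m)=s_Q(m),\qquad w(m)=\frac{m-s(m)}{Q-1}.\]
If $m=\sum m_ip^i$ in base $p$ and $0\le c<f$, let $n_c(m)$ be the sum of the $m_i$ with $i\equiv c\bmod f$. Then $s(m)=\sum_cn_c(m)p^c$, and $m$ is thin if and only if $n_c(m)\le p-1$ for all $c$. A thin integer satisfies $s(m)\le Q-1$. We call it \emph{full} if $s(m)=Q-1$, that is, if $n_c(m)=p-1$ for all $c$. The integers less than $Q$ are thin. If $m$ is thin, so are $pm$ and $\lfloor m/Q\rfloor$.

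\begin{lem}\label{lemfull}
Let $m$ be full, and let $p^a$ be the largest power of $p$ dividing $m$.
\begin{enumerate}
\item The integer $m+(Q-1)p^a$ is thin.
\item If $m'$ is thin and $m-p^a<m'<m$, then $m'$ is full and $Q(m-m')\ge(Q-1)p^a$.
\item There is a thin integer $y$ with $m<y\le Qm/(Q-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $n_c(m-p^a)$ equals $p-2$ if $c\equiv a\bmod f$, and $p-1$ otherwise. Hence adding $p^{a+f}$ to $m-p^a$ causes no carry and gives a thin integer. This is (1).

In (2), write $m'=(m-p^a)+x$ with $0<x<p^a$. The two summands have their nonzero base-$p$ digits in different places. As $m'$ is thin, we must have $x=p^b$ with $b\equiv a\bmod f$. So $m'$ is full and $x\le p^a/Q$.

For (3), note that $m\equiv s(m)\equiv0\bmod Q-1$, so that $m=(Q-1)p^au$ with $u\ge1$. We have $Qm/(Q-1)=m+p^au=Qp^au$. If $u<Q$ this integer is thin. If $u\ge Q$ we use (1).
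\end{proof}

\begin{lem}\label{lemgap}
If $m$ is the largest thin integer not exceeding $M\in\N$, then $M-m\le w(m)$.
\end{lem}

\begin{proof}
The base-$p$ digits of $Q-1-s(m)$ are the $p-1-n_c(m)$. Therefore
\[\tilde m=Qm+Q-1-s(m)=(Q-1)(m+w(m)+1)\]
is full. Lemma \ref{lemfull}(3) gives a thin $y$ with $\tilde m<y\le Q(m+w(m)+1)$. If $\lfloor y/Q\rfloor$ were equal to $m$, we would have $s(y)>s(\tilde m)=Q-1$. So the thin integer $\lfloor y/Q\rfloor$ exceeds $m$, hence exceeds $M$. Thus $M<m+w(m)+1$.
\end{proof}

\subsection{The greedy decomposition}

A \emph{decomposition} of $M\in\N$ is a sequence $(M_k)_{k\ge0}$ of thin integers with sum $M$. Its \emph{gain} is
\[\sum_{k\ge0}\big(w(M_k)-kM_k\big).\]
It is \emph{greedy} if each $M_k$ is the largest thin integer not exceeding $M-M_0-\dots-M_{k-1}$. Thus $\nu_Q(N)$ is the gain of the greedy decomposition of $N-1$.

\begin{prop}\label{propgreedy}
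The gain of the greedy decomposition of $M$ is nonnegative, and it is strictly larger than the gain of any other decomposition of $M$.
\end{prop}

\begin{proof}
The gain equals $(M-\Lambda)/(Q-1)$, where
\[\Lambda=\sum_{k\ge0}\big((Q-1)kM_k+s(M_k)\big).\]
We call $\Lambda$ the cost. If $\Lambda'$ is the cost of the decomposition $(M_1,M_2,\dots)$ of $M-M_0$, then
\begin{equation}\label{eqcost}
\Lambda=s(M_0)+(Q-1)(M-M_0)+\Lambda'.
\end{equation}
As $s$ is subadditive, we always have $\Lambda\ge s(M)$.

We argue by induction on $M$, the case $M=0$ being trivial. Let $m\ge1$ be the largest thin integer not exceeding $M$, and let $R=M-m$. By induction, the greedy decomposition of $R$ has cost at most $R$. By \eqref{eqcost}, that of $M$ has cost at most $s(m)+QR$, which is at most $M$ by Lemma \ref{lemgap}. This proves the first assertion.

The induction hypothesis also settles the second assertion for decompositions with $M_0=m$. Consider now a decomposition with $D=m-M_0\ge1$. It suffices to show that its cost exceeds $s(m)+QR$. By \eqref{eqcost}, this means
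\begin{equation}\label{eqgoal}
s(M_0)+(Q-1)D+\Lambda'>s(m)+R.
\end{equation}
Note that $\Lambda'\ge s(R+D)\ge1$.

If $m$ is not full, choose $c$ with $n_c(m)<p-1$. Then $m+p^c$ is thin, so $R<p^c$ and $s(m)+R<s(m+p^c)\le Q-1$. This gives \eqref{eqgoal}.

Suppose that $m$ is full, and let $p^a$ be as in Lemma \ref{lemfull}. Then $s(m)=Q-1$, and $R<(Q-1)p^a$ by part (1) of that lemma. So \eqref{eqgoal} holds if $D>p^a$.

If $D=p^a$, it is enough to show that $\Lambda'>\eta$, where
\[\eta=Q-1+R-(Q-1)p^a\le Q-2.\]
This is clear if $\eta\le0$. Otherwise $R+D=Q(p^a-1)+\eta+1$ has last base-$Q$ digit $\eta+1$, and so $\Lambda'\ge s(R+D)>\eta$.

If $D<p^a$, then $s(M_0)=s(m)$ and $QD\ge(Q-1)p^a$ by Lemma \ref{lemfull}(2). An integer strictly between $(Q-1)p^a$ and $Qp^a$ has $f$ consecutive base-$p$ digits equal to $p-1$ and a further nonzero digit, so it is not thin. Since $M_1\le R+D<Qp^a$, we get $M_1\le(Q-1)p^a\le QD$. Moreover $\Lambda'>R+D-M_1$. Indeed, this is clear if $M_1=R+D$, and otherwise it follows from \eqref{eqcost} applied to $(M_1,M_2,\dots)$, because $(M_2,M_3,\dots)$ has positive cost. Hence $\Lambda'>R-(Q-1)D$, which is \eqref{eqgoal}.
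\end{proof}

For $N\ge1$, with $(M_k)$ the greedy decomposition of $N-1$, we put
\[N^*=1+\sum_{k\ge0}s(M_k)Q^k.\]
This integer depends on $Q$, and $N^*\equiv N\bmod Q-1$.

\begin{lem}\label{lemstar}
Let $N\ge1$.
\begin{enumerate}
\item We have $0\le\nu_Q(N)\le w(N-1)$, with equality on the right if and only if $N-1$ is thin.
\item We can write $N^*=p^ju$ with $j\ge0$ and $1\le u\le Q-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Proposition \ref{propgreedy} and the inequality $\sum w(M_k)\le w(N-1)$.

For (2), let $k$ be the first index such that $M_k$ is not full, and let $c$ be the least index with $n_c(M_k)<p-1$. As $M_k+p^c$ is thin, the remainder $R=\sum_{i>k}M_i$ is less than $p^c$. So $M_{k+1}=R=s(R)$ and
\[N^*=Q^k\big(1+s(M_k)+QR\big).\]
The last factor is divisible by $p^c$ and is at most $Q-1+Q(p^c-1)<Qp^c$.
\end{proof}

By \eqref{eqfactorial} and part (1), formula \eqref{eqDelta} defines a divisor $\Delta_N\in A$ of $\Gamma_N$. An integer which is thin for $q$ is thin for every power of $q$. Hence $\Delta_N=\Gamma_N$ if and only if $N-1$ is thin for $q$.

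\begin{exe}
Let $q=2$ and $N=23$. For $Q=2,4,8,16$, the greedy decompositions of $22$ are $(16,4,2)$, $(18,4)$, $(21,1)$ and $(22)$. They give $\nu_Q(23)=11,2,1,1$, while the corresponding exponents in $\Gamma_{23}$ are $19,6,2,1$.
\end{exe}

\section{Formal modules and power sums}

\subsection{The local theorem}

Let $P$ be a prime and $Q=|P|$. Let $\cO$ be a complete discrete valuation ring which contains $A$ and has uniformizer $P$, and let $v$ be its valuation. We consider a series
\[e(x)=\sum_{i\ge0}\frac{\gamma_i}{D_i}x^{q^i},\qquad\gamma_0=1,\quad\gamma_i\in\cO^\times,\]
and the ring $\cA=\cO[[e(x)]]$, viewed inside $\cO[1/P][[x]]$.

\begin{thm}\label{thmlocal}
Assume that $e(\theta x)\in\cA$. Let $N\ge1$ and $\nu=\nu_Q(N)$. Then
\[\mu_N(\cA)=P^{-\nu}\cO,\qquad\mu_{N^*}(\cA)=\cO,\]
and there exists $\varepsilon\in\cO^\times$ such that
\[P^\nu\mu_N(G)\equiv\varepsilon\,\mu_{N^*}(G)\pmod{P}\qquad\text{for all }G\in\cA.\]
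\end{thm}

\begin{proof}
\emph{Step 1: generators of $\cA$.} The set of $a\in\cO$ with $e(ax)\in\cA$ is a ring containing $A$. It is closed, because the coefficients of $e(ax)$ as a series in $e(x)$ are polynomials in $a$. So it contains $A_P$, and in particular the field $\F_Q$. Put
\[T=T(x)=-\sum_{\zeta\in\F_Q^\times}\zeta^{-1}e(\zeta x)=\sum_{i\ge0}\alpha_ix^{Q^i},\qquad\alpha_i=\frac{\gamma_{i\deg P}}{D_{i\deg P}}.\]
Then $\alpha_0=1$, and $v(\alpha_i)=-(Q^i-1)/(Q-1)$ by \eqref{eqfactorial}. Both $T(x)$ and $T(Px)$ lie in $\cA$, and $\cA=\cO[[T]]$. Comparing coefficients up to $x^Q$, we find
\[T(Px)\equiv PT+\alpha_1(P^Q-P)T^Q\pmod{T^{Q+1}\cA},\]
where $\alpha_1(P^Q-P)$ is a unit. By iteration, $T(P^kx)$ lies in $\cA$ and its reduction modulo $P$ has order $Q^k$ in $T$. For $m=\sum m_kQ^k$ in base $Q$, set
\[B_m=\prod_{k\ge0}T(P^kx)^{m_k}\in\cA.\]
The reduction of $B_m$ has order $m$ in $T$. By Nakayama's lemma,
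\begin{equation}\label{eqgen}
\cA=\cO B_0+\dots+\cO B_{L-1}+T^L\cA\qquad\text{for all }L\ge1.
\end{equation}

\emph{Step 2: the valuation of $\mu_N(B_m)$.} For $0\le a\le Q-1$ we have
\[T^a=\sum_{a_0+a_1+\dots=a}\binom{a}{a_0,a_1,\dots}\Big(\prod_i\alpha_i^{a_i}\Big)x^{\sum a_iQ^i}.\]
Here the $a_i$ are the base-$Q$ digits of the exponent $M=\sum a_iQ^i$. The multinomial coefficient is prime to $p$ exactly when they add without carrying in base $p$. Hence the coefficient of $x^M$ in $T(P^kx)^a$ is zero unless $M$ is thin and $s(M)=a$, and in that case it has valuation $kM-w(M)$.

Thus $\mu_N(B_m)$ is a sum indexed by the decompositions $(M_k)$ of $N-1$ such that $\sum s(M_k)Q^k=m$. The valuation of each term is minus the gain of the decomposition. Proposition \ref{propgreedy} gives
\begin{equation}\label{eqBm}
v(\mu_N(B_m))\ge-\nu_Q(N),\quad\text{with equality if and only if }m=N^*-1.
\end{equation}

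\emph{Step 3: the form $\mu_{N^*}$.} Write $N^*=p^ju$ as in Lemma \ref{lemstar}. We have $x=T(1+O(T^{Q-1}))$ and $u\le Q-1$. So $x^{-u}-T^{-u}$ has no pole at $T=0$, and neither has its $p^j$th power. Since $dT=dx$, we get for $G\in\cA$
\[\mu_{N^*}(G)=\Res\big(Gx^{-N^*}dx\big)=\Res\big(GT^{-N^*}dT\big),\]
which is the coefficient of $T^{N^*-1}$ in $G$. Hence $\mu_{N^*}(\cA)=\cO$, and $\mu_{N^*}(B_{N^*-1})$ is a unit. By \eqref{eqBm} applied to $N^*$, the minimum of $v(\mu_{N^*}(B_m))$ is attained for one $m$ only. So $\mu_{N^*}(B_m)\in P\cO$ for $m\ne N^*-1$.

We have shown that both $P^\nu\mu_N$ and $\mu_{N^*}$ send $B_{N^*-1}$ to a unit and every other $B_m$ into $P\cO$. Both vanish on $T^L\cA$ for $L=\max(N,N^*)$. The theorem now follows from \eqref{eqgen}.
\end{proof}

The $N$th Goss polynomial of the lattice $\per A$ is $\sum_{i<N}\mu_N(\exp_C(x)^i)U^{i+1}\in K[U]$. Taking $e=\exp_C$ and $\cO=A_P$ for every $P$, we obtain:

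\begin{cor}
The least common denominator of the coefficients of the $N$th Goss polynomial of $\per A$ is $\Delta_N$.
\end{cor}

\subsection{The Anderson-Thakur polynomials}\label{ssAT}

Let $Y$ be an indeterminate, and set
\[\gamma_i(Y)=\prod_{k=1}^i(\theta^{q^i}-Y^{q^k}),\qquad\cE(x)=\sum_{i\ge0}\frac{\gamma_i(Y)}{D_i}x^{q^i}.\]
For $N\ge1$ and $0\le i<N$, we define elements of $K[Y]$ by
\[g_{N,i}=\mu_N(\cE^i),\qquad H_N=\sum_{i=0}^{N-1}g_{N,i}=\mu_N\Big(\frac1{1-\cE}\Big).\]
Up to the names of the variables, $\Gamma_NH_N$ is the polynomial attached to $\zeta_A(N)$ in \cite[\S3.7]{AT}. At $Y=\theta$ we have $\cE(x)=x$, and $\deg_Y\gamma_i=q(q^i-1)/(q-1)$. Hence
\begin{equation}\label{eqH}
H_N(\theta)=1,\qquad\deg_YH_N<\frac{qN}{q-1}.
\end{equation}

\begin{lem}\label{lemcoset}
Let $N\ge1$ and $k\ge0$, and let $a\in A$ have degree at least $k$. Then
\[\sum_{b\in a+A_{<k}}\frac1{b^N}=\frac1{l_k^N}\sum_{i=0}^{N-1}\frac{g_{N,i}(\theta^{q^k})}{E_k(a)^{i+1}}.\]
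In particular $L(N,0,z)=\sum_{k\ge0}H_N(\theta^{q^k})z^k/l_k^N$.
\end{lem}

\begin{proof}
The value $\gamma_i(\theta^{q^k})$ is $(l_k/l_{k-i})^{q^i}$ if $i\le k$, and $0$ if $i>k$. So $\cE(x)$ specializes to $E_k(l_kx)$ at $Y=\theta^{q^k}$. Taking the logarithmic derivative of \eqref{eqE1} at $a-l_kx$, we get
\[\sum_{b\in a+A_{<k}}\frac{l_k}{b-l_kx}=\frac1{E_k(a)-E_k(l_kx)}.\]
It remains to apply $\mu_N$.
\end{proof}

\begin{thm}\label{thmcontent}
For $0\le i<N$ we have $\Delta_Ng_{N,i}\in A[Y]$. The polynomial $\Delta_NH_N\in A[Y]$ is not divisible by any prime of $A$.
\end{thm}

\begin{proof}
Fix $P$, and let $\cO$ be the completion of the localization of $A[Y]$ at the prime ideal $(P)$. The $\gamma_i(Y)$ are units of $\cO$, since their leading coefficients are $\pm1$. Put $G=\cE(\theta x)-Y\cE(x)$. The relation $\gamma_{i+1}=(\theta^{q^{i+1}}-Y^q)\gamma_i^q$ gives $G^q=\cE(\theta x)-\theta\cE(x)$. Thus $G-G^q=(\theta-Y)\cE$, and
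\[\cE(\theta x)=Y\cE+\sum_{i\ge0}\big((\theta-Y)\cE\big)^{q^i}\in\cO[[\cE]].\]
So Theorem \ref{thmlocal} applies to $\cE$. It shows that $P^{\nu}g_{N,i}\in\cO$ and that $P^\nu H_N\equiv\varepsilon H_{N^*}\bmod P$. The polynomial $H_{N^*}$ has $P$-integral coefficients and takes the value $1$ at $\theta$. It is therefore nonzero modulo $P$.
\end{proof}

\section{Log-algebraicity in weight $N$}

In this section $N\ge1$, $n\ge0$ and $\XX=(X_1,\dots,X_n)$. For $F\in Z\Cinf[\XX,Z]$ and $a\in A_+$ we set
\[a*F=F\big(C_a(X_1),\dots,C_a(X_n),Z^{q^{\deg a}}\big),\qquad\cL_N(F)=\sum_{a\in A_+}\frac{a*F}{a^N}.\]
Both $\cL_N(F)$ and $\log_N(F)=\sum F^{q^k}/l_k^N$ lie in $Z\Cinf[\XX][[Z]]$. The map $\cL_N$ is $\Cinf$-linear, and $\log_N$ is $\F_q$-linear.

\subsection{The special polynomials}\label{ssdirect}

For $m\ge0$, let $\cR_m$ be the quotient of $A[Y][U_0,\dots,U_m]$ by the relations
\[U_0=1,\qquad U_i^q-U_i=(Y^{q^{m-i+1}}-\theta)U_{i-1}\quad(1\le i\le m).\]
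It is a free $A[Y]$-module of rank $q^m$. Let $\Tr_m:\cR_m\to A[Y]$ be the trace.

\begin{lem}\label{lemtrace}
Let $G$ be a monomial in $U_0,\dots,U_m$. For all $k\ge0$,
\[\Tr_m(G)(\theta^{q^k})=\sum_{a\in A_{+,k+m}/A_{<k}}G\big(E_{k+m}(a),E_{k+m-1}(a),\dots,E_k(a)\big).\]
If $G$ has degree less than $m(q-1)$, then $\Tr_m(G)=0$.
\end{lem}

\begin{proof}
Specializing $Y$ to $\theta^{q^k}\in K$ turns $\cR_m$ into a $K$-algebra of dimension $q^m$. By \eqref{eqE2}, each of the $q^m$ cosets $a+A_{<k}$ defines a homomorphism $U_i\mapsto E_{k+m-i}(a)$ from this algebra to $K$. These homomorphisms are distinct, since $E_k$ has kernel $A_{<k}$. So the trace is their sum.

The cosets are represented by the $a=\theta^{k+m}+\sum_{i<m}c_i\theta^{k+i}$ with $(c_i)\in\F_q^m$, and each $E_{k+m-i}(a)$ is an affine function of $(c_i)$. If $\deg G<m(q-1)$, the sum therefore vanishes for all $k$, and $\Tr_m(G)=0$.
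\end{proof}

Let $\kappa\ge N$ be a power of $p$. For $\mm=(m_1,\dots,m_n)\in\N^n$, put $m=\max(0,m_1,\dots,m_n)$ and
\[W_\mm=Z^{q^m}\prod_{j=1}^nX_j^{\kappa q^{m-m_j}},\qquad
h_\mm=\sum_{i=0}^{N-1}g_{N,i}\,\Tr_m\Big(\frac{U_{m_1}^\kappa\cdots U_{m_n}^\kappa}{U_m^{i+1}}\Big).\]
The argument of the trace is $1$ if $m=0$. If $m\ge1$ it is a monomial of degree less than $n\kappa$, because $i+1\le N\le\kappa$. By Lemma \ref{lemtrace}, only finitely many $h_\mm$ are nonzero. By Theorem \ref{thmcontent}, we can write
\[\Delta_Nh_\mm=\sum_{j\ge0}\theta^jh_{\mm,j}(Y),\qquad h_{\mm,j}\in\F_q[Y].\]

\begin{prop}\label{propexplicit}
With this notation,
\[\cL_N\big(\Delta_N(X_1\cdots X_n)^\kappa Z\big)=\sum_{j\ge0}\theta^j\log_N\Big(\sum_{\mm\in\N^n}h_{\mm,j}(\theta)W_\mm\Big).\]
\end{prop}

\begin{proof}
As $\kappa$ is a power of $p$, we have $C_a(X)^\kappa=\sum_{i=0}^dE_{d-i}(a)^\kappa X^{\kappa q^{d-i}}$ for $a\in A_{+,d}$. Expanding the product and writing $d=k+m$, we get
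\[\cL_N\big((X_1\cdots X_n)^\kappa Z\big)=\sum_{\mm}\sum_{k\ge0}W_\mm^{q^k}\sum_{a\in A_{+,k+m}}\frac1{a^N}\prod_{j=1}^nE_{k+m-m_j}(a)^\kappa.\]
The last product is constant on each coset of $A_{<k}$. We sum over each coset with Lemma \ref{lemcoset}, and then over the cosets with Lemma \ref{lemtrace}. The sum over $a$ becomes $h_\mm(\theta^{q^k})/l_k^N$. Since $h_{\mm,j}(\theta^{q^k})=h_{\mm,j}(\theta)^{q^k}$, the formula follows.
\end{proof}

From now on, $\kappa$ is the least power of $p$ such that $\kappa\ge N$.

\begin{thm}\label{thmlogalg}
Let $F\in\Delta_NZA[X_1^\kappa,\dots,X_n^\kappa,Z]$. There are finitely many $S_j\in ZA[\XX,Z]$ such that
\begin{equation}\label{eqlogalg}
\cL_N(F)=\sum_{j\ge0}\theta^j\log_N(S_j).
\end{equation}
\end{thm}

\begin{proof}
The possible right-hand sides form an $A$-module, so we may take $F=\Delta_NX_1^{\kappa i_1}\cdots X_n^{\kappa i_n}Z^k$ with $k\ge1$. Apply Proposition \ref{propexplicit} with $i_1+\dots+i_n$ variables, replace $i_j$ of them by $X_j$ for each $j$, and replace $Z$ by $Z^k$. These substitutions commute with $\cL_N$ and $\log_N$.
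\end{proof}

\begin{exe}
Let $q=2$, $N=3$ and $n=1$, so that $\kappa=4$ and $\Delta_3=\theta^2+\theta$. One finds $h_{(0)}=h_{(1)}=(\theta+Y^2)/\Delta_3$, and the other $h_\mm$ vanish. With $S=X^4(Z+Z^2)$, this gives
\[(\theta^2+\theta)\sum_{a\in A_+}\frac{C_a(X)^4}{a^3}Z^{2^{\deg a}}=\theta\log_3(S)+\log_3(\theta^2S).\]
\end{exe}

\subsection{The converse}

We first treat series in $z$ alone. In the next two lemmas $\log_{N,z}$ is taken without variables $t_i$, so that $\tau_z=z\varphi$.

\begin{lem}\label{lemconv}
Let $c$ and finitely many $h_j$ be elements of $\Cinf[z]$ such that
\[c\,L(N,0,z)-\sum_j\theta^j\log_{N,z}(h_j)\in\Cinf[z].\]
Then $c\in\Delta_NA[z]$. In particular, $L(N,0,z)$ is not a rational function of $z$.
\end{lem}

\begin{proof}
Write $c=\sum_{i=0}^mc_iz^i$ and $h_j=\sum_{i=0}^mh_{j,i}z^i$. For $0\le i\le m$, define elements of $A[Y]$ by
\[\Phi_i=\prod_{k=m-i+1}^m(\theta-Y^{q^k})^N,\qquad\Psi_i=\Phi_i\cdot\Delta_NH_N(Y^{q^{m-i}}),\]
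and let $L$ be the largest degree of the $\Psi_i$. We have $\Phi_i(\theta^{q^d})=(l_{d+m}/l_{d+m-i})^N$. We compare the coefficients of $z^{d+m}$ by means of Lemma \ref{lemcoset}, and multiply by $l_{d+m}^N$. For all $d$ larger than some $d_0$, this gives
\[\sum_{i=0}^m\frac{c_i}{\Delta_N}\Psi_i(\theta^{q^d})=\sum_{i,j}\theta^j\Phi_i(\theta^{q^d})\big(h_{j,i}^{q^{m-i}}\big)^{q^d}.\]
As a function of $d$, the right-hand side is an $A$-linear combination of finitely many sequences $(y^{q^d})_{d>d_0}$ with $y\in\Cinf$. Such a sequence depends $\F_q$-linearly on $y$. So we may assume that the $y$ are linearly independent over $\F_q$ and include $1,\theta,\dots,\theta^L$. The sequences are then linearly independent over $\Cinf$, because Moore determinants of independent elements do not vanish \cite[\S1.3]{Gos}. Identifying coefficients, we obtain
\begin{equation}\label{eqPsi}
\sum_{i=0}^m\frac{c_i}{\Delta_N}\Psi_i\in A[Y].
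\end{equation}

Let $P$ be a prime and $\rho=qN/(q-1)$. By Theorem \ref{thmcontent} and \eqref{eqH}, the reduction of $\Delta_NH_N$ modulo $P$ is nonzero, of degree $\delta<\rho$. The reduction of $\Psi_i$ thus has degree $\rho q^m-(\rho-\delta)q^{m-i}$. These degrees are distinct, so the $\Psi_i$ are linearly independent modulo every prime. As $A$ is principal, they belong to a basis of the $A$-module of polynomials of degree at most $L$. Hence \eqref{eqPsi} forces $c_i/\Delta_N\in A$ for all $i$.

Finally, if $c\,L(N,0,z)$ is a polynomial, then $\lambda c\in\Delta_NA[z]$ for every $\lambda\in\Cinf$, and so $c=0$.
\end{proof}

\begin{lem}\label{lemproj}
Let $F\in Z\Cinf[\XX,Z]$ be nonzero. There is a $\Cinf$-linear map $\pr:Z\Cinf[\XX][[Z]]\to\Cinf[[z]]$, sending polynomials to polynomials, such that:
\begin{enumerate}
\item $\pr(F)\ne0$, and its nonzero coefficients are coefficients of $F$;
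\item for all $N\ge1$, $\pr\circ\log_N=\log_{N,z}\circ\pr$ and $\pr(\cL_N(F))=\pr(F)L(N,0,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $(i_1+\dots+i_n)/k$ the slope of the monomial $X_1^{i_1}\cdots X_n^{i_n}Z^k$. Choose a monomial of $F$ of largest slope, and write it as $W^{q^{i_0}}$, where the monomial $W$ is not a $q$th power. Let $\pr$ send $W^{q^i}$ to $z^i$ for all $i\ge0$, and all other monomials to $0$. Then (1) is clear.

Since $W$ is not a $q$th power, we have $\pr(S^q)=z\varphi(\pr S)$ for all $S$. This gives the first identity of (2). If $V$ is a monomial and $a\in A_{+,d}$, then $a*V-V^{q^d}$ involves only monomials of smaller slope than $V$. Hence $\pr(a*F)=z^d\pr(F)$, which gives the second identity.
\end{proof}

\begin{thm}\label{thmconverse}
Let $F\in Z\Cinf[\XX,Z]$. If \eqref{eqlogalg} holds with finitely many $S_j\in Z\Cinf[\XX,Z]$, then $F\in\Delta_NZA[X_1^\kappa,\dots,X_n^\kappa,Z]$.
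\end{thm}

\begin{proof}
Suppose that some exponent of $X_1$ in $F$ is not divisible by $\kappa$. Let $\lambda$ be the largest power of $p$ dividing all these exponents, so that $\lambda<N$. Let $\partial$ be the hyperderivative $X_1^i\mapsto\binom i\lambda X_1^{i-\lambda}$. By Lucas's theorem, $\partial$ kills $q^k$th powers when $q^k>\lambda$. So \eqref{eqlogalg} shows that $\partial\cL_N(F)$ is a polynomial.

On polynomials in $X_1^\lambda$, the operator $\partial$ is the derivative with respect to $X_1^\lambda$. Hence $\partial F\ne0$ and $\partial(a*F)=a^\lambda\,(a*\partial F)$, and therefore
\[\partial\cL_N(F)=\cL_{N-\lambda}(\partial F).\]
Lemma \ref{lemproj}, applied to $\partial F$, now shows that $L(N-\lambda,0,z)$ is rational. As $N-\lambda\ge1$, this contradicts Lemma \ref{lemconv}. The same argument applies to every $X_j$, so $F\in Z\Cinf[X_1^\kappa,\dots,X_n^\kappa,Z]$.

By Theorem \ref{thmlogalg}, we may remove from $F$ all the terms whose coefficient lies in $\Delta_NA$. Suppose that what remains, still denoted by $F$, is not zero. Applying the map $\pr$ of Lemma \ref{lemproj} to \eqref{eqlogalg}, we get $\pr(F)\in\Delta_NA[z]$ by Lemma \ref{lemconv}. Then $F$ has a nonzero coefficient in $\Delta_NA$, a contradiction.
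\end{proof}

\section{Special $L$-values}

\subsection{The denominators of $L(N,n,z)$}

Following \cite{APT}, we pass from $\ttt,z$ to $\XX,Z$. Call a monomial \emph{linear} if its exponents in $X_1,\dots,X_n,Z$ are all powers of $q$. The $b_k(t)$ form a basis of $A[t]$. So there is a continuous injective $\Cinf$-linear map $\iota:\Cinf[\ttt][[z]]\to Z\Cinf[\XX][[Z]]$ with
\[\iota\big(b_{k_1}(t_1)\cdots b_{k_n}(t_n)z^k\big)=X_1^{q^{k_1}}\cdots X_n^{q^{k_n}}Z^{q^k}.\]
It sends $A[\ttt,z]$ onto the $A$-span of the linear monomials.

\begin{lem}\label{lemdico}
For $N\ge1$ and $h\in\Cinf[\ttt,z]$, we have
\[\iota(\log_{N,z}(h))=\log_N(\iota(h)),\qquad\iota\big(h\,L(N,n,z)\big)=\cL_N(\iota(h)).\]
\end{lem}

\begin{proof}
The relation $(t-\theta)\varphi(b_k)=b_{k+1}$ gives $\iota(\tau_zh)=\iota(h)^q$, whence the first identity. The relation $tb_k=b_{k+1}+\theta^{q^k}b_k$ shows that multiplication by $t_j$ corresponds to the substitution $X_j\mapsto C_\theta(X_j)$. By $\F_q$-linearity, multiplication by $a(t_j)$ corresponds to $X_j\mapsto C_a(X_j)$. Multiplication by $z$ corresponds to $Z\mapsto Z^q$. The second identity follows.
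\end{proof}

\begin{thm}\label{thmmain}
Let $N\in\Z$ and $n\ge0$, and let $r\ge0$ be the least integer such that $q^r\ge N$. For $c\in A[\ttt,z]$, the following are equivalent:
\begin{enumerate}[(i)]
\item there are finitely many $h_j\in A[\ttt,z]$ such that $c\,L(N,n,z)=\sum_j\theta^j\log_{N,z}(h_j)$;
\item $c\in\Delta_N\,b_r(t_1)\cdots b_r(t_n)A[\ttt,z]$.
\end{enumerate}
If $N\ge1$, then \textup{(i)} implies \textup{(ii)} even when $c$ and the $h_j$ are only assumed to lie in $\Cinf[\ttt,z]$.
\end{thm}

\begin{proof}
Let $N\ge1$. The $b_k$ with $k\ge r$ form a basis of $b_rA[t]$, and $k\ge r$ if and only if $\kappa$ divides $q^k$. So (ii) means that
\[\iota(c)\in\Delta_NZA[X_1^\kappa,\dots,X_n^\kappa,Z].\]
By Lemma \ref{lemdico} and Theorem \ref{thmconverse}, (i) implies (ii), also with coefficients in $\Cinf$.

Conversely, if (ii) holds, Theorem \ref{thmlogalg} gives $\cL_N(\iota(c))=\sum\theta^j\log_N(S_j)$ with $S_j\in ZA[\XX,Z]$. The left-hand side involves only linear monomials, and a monomial is linear if and only if its $q$th power is. We may therefore delete from the $S_j$ all the monomials which are not linear. Then $S_j=\iota(h_j)$ with $h_j\in A[\ttt,z]$, and (i) follows.

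Now let $N\le0$. Condition (ii) always holds, and we must prove (i). For $a\in A_{+,d}$, the product $a(t_1)\cdots a(t_n)a^{-N}$ is a polynomial of degree at most $n-N$ in the $d$ free coefficients of $a$. Hence $h=c\,L(N,n,z)$ lies in $A[\ttt,z]$. Write $(U-\theta)^{-N}=\sum a_jU^j$ with $a_j\in A$. Then $\sum_j\theta^ja_j^{q^{k+1}}=(l_k/l_{k+1})^N$, and so
\[h=\log_{N,z}(h)-\sum_j\theta^j\log_{N,z}\big(\tau_z(a_jh)\big).\qedhere\]
\end{proof}

\subsection{Zeta values}

The series $\log_N(\theta^i)$ converges in $\Cinf$ for $i<qN/(q-1)$. So Lemma \ref{lemcoset}, Theorem \ref{thmcontent} and \eqref{eqH} give the following sharper form of the formula of Anderson and Thakur.

\begin{cor}\label{corAT}
Let $N\ge1$ and write $\Delta_NH_N=\sum a_iY^i$. The $a_i$ belong to $A$ and have no common prime factor, and
\[\Delta_N\,\zeta_A(N)=\sum_{0\le i<qN/(q-1)}a_i\log_N(\theta^i).\]
\end{cor}

Define $\beta_N\in K$ by $x/\exp_C(x)=\sum\beta_Nx^N$, so that $\Gamma_{N+1}\beta_N$ is the $N$th Bernoulli-Carlitz number. For $N\ge1$, Carlitz proved that $\beta_N=\zeta_A(N)/\per^N$ if $q-1$ divides $N$, and $\beta_N=0$ otherwise \cite[\S9.2]{Gos}. In particular $\beta_{pN}=\beta_N^p$. He also determined the denominators of the Bernoulli-Carlitz numbers, and Perkins \cite{Per} gave lower bounds for their valuations at primes of degree one and two. Theorem \ref{thmlocal} lets us adapt the classical proof of Kummer's congruences at every prime.

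\begin{thm}\label{thmBC}
Let $N\ge1$, let $P$ be a prime, and put $Q=|P|$. Write $N^*=p^ju$ with $1\le u\le Q-1$.
\begin{enumerate}
\item If $Q-1$ does not divide $N$, then $P^{\nu_Q(N)}\beta_N$ and $\beta_u$ are $P$-integral, and
\[P^{\nu_Q(N)}\beta_N\equiv\varepsilon\,\beta_u^{p^j}\pmod P\]
for some $\varepsilon\in A_P^\times$. Thus $v_P(\beta_N)\ge-\nu_Q(N)$, with equality if and only if $v_P(\beta_u)=0$.
\item If $Q-1$ divides $N$, and $p^k$ is the largest power of $p$ dividing $N$, then
\[v_P(\beta_N)=-\nu_Q(N)-p^k.\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $e=\exp_C(x)$, and let $a\in A$ be prime to $P$. The series $G=1/e-a/C_a(e)$ lies in $A_P[[e]]$, and $\mu_N(G)=(1-a^N)\beta_N$. Theorem \ref{thmlocal} gives the following congruence between $P$-integral elements:
\[P^{\nu_Q(N)}(1-a^N)\beta_N\equiv\varepsilon\big((1-a^u)\beta_u\big)^{p^j}\pmod P.\]
For (1), take for $a$ a primitive root modulo $P$, and recall that $N\equiv p^ju\bmod Q-1$.

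In case (2) we have $u=Q-1$. The element $\beta_{Q-1}+1/D_{\deg P}$ is a polynomial over $\F_p$ in the $1/D_i$ with $i<\deg P$, so $v_P(\beta_u)=-1$. Take $a=1+P$. The right-hand side is then a unit, and $v_P(1-a^N)=p^k$.
\end{proof}

\begin{rmq}\label{rmqirregular}
The variable $z$ is needed for the optimality of $\Delta_N$. Let $V_N$ be the $A$-module spanned by the $\log_N(\theta^i)$ with $0\le i<qN/(q-1)$, and suppose that $N=(q-1)k$. The polynomial $g=Y^{qk}-(\theta-Y)^NY^k$ has degree less than $qk$, and a telescoping sum gives
\[\sum_{d\ge0}\frac{g(\theta^{q^d})}{l_d^N}=\lim_{d\to\infty}\frac{\theta^{kq^{d+1}}}{l_d^N}=\pm\per^N.\]
So $\per^N\in V_N$. Together with Corollary \ref{corAT}, this shows that $(\Delta_N/P)\zeta_A(N)\in V_N$ whenever $v_P(\Delta_N\beta_N)>0$. This can happen for a prime $P$ dividing $\Delta_N$. For $q=3$ one has $\beta_{10}=(1-D_1^2)/(D_1D_2)$, which vanishes modulo $P=\theta^3-\theta+1$. For $N=244$ and $Q=27$ we have $\nu_Q(N)=9$ and $N^*=10$, and Theorem \ref{thmBC}(1) gives $v_P(\Delta_N\beta_N)>0$.
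\end{rmq}

\end{document}
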